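\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thml}{Theorem}
\renewcommand{\thethml}{\Alph{thml}}
\newtheorem{corl}[thml]{Corollary}
\theoremstyle{definition}
\newtheorem*{AMNConj}{Alperin--McKay--Navarro Conjecture}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\aut}{\mathrm{Aut}}
\newcommand{\norm}{\mathrm{N}}
\newcommand{\cen}{\mathrm{C}}
\newcommand{\zen}{\mathrm{Z}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\galh}{\mathcal{H}}
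\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sym}{\mathfrak{S}}
\newcommand{\type}[1]{\mathsf{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}

\title[The Alperin--McKay--Navarro Conjecture]{The Alperin--McKay--Navarro Conjecture for Good Primes and Groups of Lie Type with Connected Center}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a prime $\ell$, the Alperin--McKay--Navarro conjecture predicts a bijection between the height zero characters of an $\ell$-block and those of its Brauer correspondent that commutes with $\ell$-adic Galois automorphisms. We prove it for all blocks of finite reductive groups with connected center at odd good non-defining primes, apart from a few exceptions in small cases. When the derived subgroup is simply connected, our bijection also commutes with field and graph automorphisms. The main new ingredient is a uniform construction of equivariant character extensions in the local subgroup. These are built in rank one using Brauer trees, and then glued using the braid group of the relative Weyl group.

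\vspace{0.25cm}

\noindent \textit{Mathematics Classification Number:} 20C15, 20C20, 20C33

\noindent \textit{Keywords:} local-global conjectures, blocks, Alperin--McKay conjecture, Galois automorphisms, Lie type, complex reflection groups
\end{abstract}

\maketitle

\section{Introduction}

A guiding principle in the character theory of finite groups is that the behavior of characters at a prime $\ell$ is controlled by normalizers of $\ell$-subgroups. The basic example is the McKay conjecture, now a theorem of Cabanes and Sp\"ath \cite{CS26}. Its block version, due to Alperin, compares the set $\Irr_0(B)$ of height zero characters in an $\ell$-block $B$ with the same set for the Brauer correspondent of $B$. Navarro predicted that these two sets should also agree arithmetically.

Let $\galh=\galh_\ell$ be the group of those $\sigma\in\mathrm{Gal}(\Q^{\mathrm{ab}}/\Q)$ that act on the roots of unity of order prime to $\ell$ as a power of $\xi\mapsto\xi^\ell$. We consider Navarro's prediction in its equivariant form.

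\begin{AMNConj}[\cite{Na04}]
Let $B$ be an $\ell$-block of a finite group $G$, with defect group $D$ and Brauer correspondent $b$ in $\norm_G(D)$. Then there is an $\galh_B$-equivariant bijection $\Irr_0(B)\to\Irr_0(b)$.
\end{AMNConj}

The block-free version, the McKay--Navarro conjecture, was reduced to simple groups in \cite{NSV20}. For $\ell=2$, Ruhstorfer and Schaeffer Fry verified the resulting conditions for several groups of Lie type in \cite{RSF22} and finished the proof in \cite{RSF25}. For odd primes, the defining characteristic is treated in \cite{Ru21}, a subgroup of $\galh$ in \cite{RSF25b}, and groups of types $\type{A}$ and $\type{C}$ are studied in \cite{RSST,Ru26}.

Much less is known for blocks. Chen \cite{Ch26} has recently reduced the conjecture to an inductive condition. The conjecture holds for cyclic defect groups \cite{Na04}, for $\ell$-solvable groups \cite{Tu13}, and for alternating groups \cite{BN21}. For groups of Lie type in non-defining characteristic, the closest earlier results concern unipotent blocks. Huang, Li and Zhang treat those of general linear groups with abelian defect (see the introduction of \cite{Ch26}), and \cite{RSF26} treats the characters lying above unipotent characters of classical groups.

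Here we deal with arbitrary blocks, in all types. Let $\bG$ be a connected reductive group in characteristic $p$, let $F$ be a Frobenius endomorphism defining an $\F_q$-structure, and write $G=\bG^F$. We impose the following condition.
\begin{enumerate}
\item[$(\ast)$] The prime $\ell\neq p$ is odd and good for $\bG$. Further, $\ell\neq3$ if $(\bG,F)$ has a component of type ${}^3\type{D}_4$, and $q>2$ if it has a component of type ${}^2\type{E}_6$, $\type{E}_7$ or $\type{E}_8$.
\end{enumerate}
The restriction on $q$ guarantees the Mackey formula \cite{BM11}, which is assumed in some of the block theory that we quote. Let $\Gamma$ be the group of standard automorphisms of $G$, defined in Section \ref{sec:notation}. It contains the inner, field and non-exceptional graph automorphisms.

\begin{thml}\label{thm:main}
Assume $(\ast)$ and that $\zen(\bG)$ is connected. Let $B$ be an $\ell$-block of $G$ with defect group $D$ and Brauer correspondent $b$. Then there is an $\galh_B$-equivariant bijection
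\[\Omega\colon\Irr_0(B)\to\Irr_0(b)\]
such that $\chi$ and $\Omega(\chi)$ lie over the same character of $\zen(G)$. In particular, the Alperin--McKay--Navarro conjecture holds for $G$ and $\ell$. If $[\bG,\bG]$ is simply connected, then $\Omega$ can be chosen to be $(\Gamma\times\galh)_{B,D}$-equivariant.
\end{thml}

This covers $\mathrm{GL}_n(q)$, $\mathrm{GU}_n(q)$, $\mathrm{CSp}_{2n}(q)$, $\mathrm{SO}_{2n+1}(q)$ and the other adjoint classical groups for every odd $\ell\nmid q$. It also covers $\type{G}_2(q)$, ${}^3\type{D}_4(q)$ and $\type{F}_4(q)$ for $\ell\geq5$, and $\type{E}_8(q)$ for $\ell\geq7$ and $q>2$. For groups with disconnected center, we deduce the following.

\begin{corl}\label{cor:unip}
Assume $(\ast)$, that $\bG$ is simple of simply connected type, and that $\ell\nmid|\zen(G)|$. Then the Alperin--McKay--Navarro conjecture holds for every unipotent $\ell$-block of $G$ and of $G/\zen(G)$, and in particular for the principal block.
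\end{corl}

These results fall short of the conjecture for all finite groups. We obtain equivariant bijections, but not the conditions on projective representations in \cite[Definition 1.4]{Ch26}, and we do not treat $\ell=2$ or bad primes.

Our overall plan is that of Malle \cite{Ma07,Ma14} and Cabanes--Sp\"ath \cite{CS13}: both sides are parametrized by characters of relative Weyl groups. The difficulty lies on the local side. There, a certain character of a Levi subgroup must be extended to its inertia group, compatibly with all group and Galois automorphisms. Such extensions have been constructed type by type, through computations in extended Weyl groups (see \cite{Sp10,BS20}), and their existence is a hypothesis in \cite{Ro24} and \cite[Theorem B]{RSST}. We construct the ones needed for Theorem \ref{thm:main} uniformly, in Theorem \ref{thm:extension}. Each reflecting hyperplane of the relative Weyl group gives a block with cyclic defect, and its Brauer tree transfers invariance from global characters to local ones. The theorem of Zariski and van Kampen then glues the resulting extensions. Normalizing an extension in rank one is familiar from Howlett--Lehrer theory \cite{HL80}, and cyclic blocks were already used to control Galois actions in \cite{Na04}.

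In Section \ref{sec:reflection}, we prove the required statements on reflection groups and Brauer trees. Section \ref{sec:HC} describes $\Irr_0(B)$ together with the action of automorphisms. The local extensions are constructed in Section \ref{sec:extensions}, and Section \ref{sec:proof} completes the proofs of Theorem \ref{thm:main} and Corollary \ref{cor:unip}.

\subsection{Notation}\label{sec:notation}
Stabilizers are denoted by subscripts. For a finite group $Y$ and $\chi\in\Irr(Y)$, the defect $d(\chi)$ is given by $\ell^{d(\chi)}=|Y|_\ell/\chi(1)_\ell$. We fix an embedding of $\Q^{\mathrm{ab}}$ in $\overline{\Q}_\ell$, so that a character is $\galh$-invariant exactly when its values lie in $\Q_\ell$.

A bijective endomorphism of $\bG$ commuting with $F$ is called \emph{standard} if it acts on the root datum as a power of $p$ times an automorphism. The restrictions of these to $G$ are the standard automorphisms, and they form the group $\Gamma$. For an $F$-stable subgroup $\bM$, we write $M=\bM^F$. Finally, $e$ is the order of $q$ modulo $\ell$.

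\section{Reflection Groups and Brauer Trees}\label{sec:reflection}

For a finite complex reflection group $W\leq\mathrm{GL}(V)$, let $\cR(W)$ be the set of pointwise stabilizers of reflecting hyperplanes. These subgroups are cyclic and generate $W$.

\begin{lemma}\label{lem:glue}
Let $M\lhd N$ be finite groups such that $W=N/M$ is a complex reflection group, and let $\mu\in\Irr(M)$ be $N$-invariant. For each $R\in\cR(W)$, let $\mu_R$ be an extension of $\mu$ to the preimage $N_R$ of $R$. Suppose that $(\mu_R)^n=\mu_{R^n}$ for all $R$ and all $n\in N$. Then there is a unique extension of $\mu$ to $N$ that restricts to $\mu_R$ on every $N_R$.
\end{lemma}

\begin{proof}
Let $\rho$ afford $\mu$. Consider the group of pairs $(n,T)$, where $n\in N$ and $T$ is an invertible matrix with $T\rho(m)T^{-1}=\rho(nmn^{-1})$ for all $m\in M$. Its quotient $\wt W$ by $\{(m,\rho(m))\mid m\in M\}$ is a central extension of $W$ by $\mathbb{C}^\times$. For $U\leq W$, the extensions of $\mu$ to the preimage of $U$ correspond to the homomorphic sections $U\to\wt W$, compatibly with conjugation. Uniqueness follows, since the groups $R$ generate $W$.

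Call $r\in W$ distinguished if it is the generator of some $R\in\cR(W)$ with determinant $\exp(2\pi i/|R|)$. The characters $\mu_R$ provide lifts $\wt r\in\wt W$ of the distinguished elements such that
\begin{equation}\label{eq:lifts}
\wt r^{\,|R|}=1\quad\text{and}\quad u\wt r u^{-1}=\wt{wrw^{-1}}\quad\text{whenever $u\in\wt W$ lies over $w\in W$}.
\end{equation}

Let $V^{\mathrm{reg}}$ be the complement of the reflecting hyperplanes, and let $\mathrm{Br}=\pi_1(V^{\mathrm{reg}}/W)$. By the Chevalley--Shephard--Todd theorem, $V^{\mathrm{reg}}/W$ is the complement of a hypersurface in an affine space. The theorem of Zariski and van Kampen \cite[Chapter 4]{Di92} therefore gives a presentation of $\mathrm{Br}$. Its generators $x_1,\ldots,x_m$ are meridians in a generic line, and its relations say that they are fixed by the braid monodromy. Since a braid sends each generator to a conjugate of a generator, every relation has the form $x_i=yx_jy^{-1}$ for some word $y$.

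Under $\mathrm{Br}\to W$, each $x_i$ maps to a distinguished element $r_i$ \cite[Section 2]{BMR98}. Every distinguished element is conjugate to some $r_i$, since the line meets every component of the hypersurface. By \eqref{eq:lifts}, the assignment $x_i\mapsto\wt{r_i}$ respects the relations, and so defines a homomorphism $\mathrm{Br}\to\wt W$.

The kernel of $\mathrm{Br}\to W$ is $\pi_1(V^{\mathrm{reg}})$. This is generated by meridians of the hyperplanes, which are conjugate in $\mathrm{Br}$ to the elements $x_i^{o(r_i)}$. By \eqref{eq:lifts}, these map to $1$ in $\wt W$. We thus obtain a section $W\to\wt W$. It sends $r_i$ to $\wt{r_i}$, and hence, by \eqref{eq:lifts} again, every distinguished $r$ to $\wt r$.
\end{proof}

Let $\ell$ be odd. We call a reflection group \emph{admissible} if it is a direct product of groups of the following kinds:
\begin{enumerate}
\item[(a)] reflection groups of order prime to $\ell$ whose reflection character has values in $\Q_\ell$;
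\item[(b)] the groups $\sym_n$, $G(d,1,n)$ and $G(d,2,n)$, with $d\mid\ell-1$;
\item[(c)] the Weyl groups of types $\type{E}_6$ and $\type{E}_7$ if $\ell\geq5$, and of type $\type{E}_8$ if $\ell\geq7$.
\end{enumerate}
In an admissible group, every $R\in\cR(W)$ has order dividing $\ell-1$.

\begin{lemma}\label{lem:weyl}
Let $W$ be admissible and let $P$ be a Sylow $\ell$-subgroup of $W$. Then $\galh$ acts trivially on $\Irr(W)$ and on $\Irr_{\ell'}(\norm_W(P))$. Consequently, there is an $(\aut(W)_P\times\galh)$-equivariant bijection $\Irr_{\ell'}(W)\to\Irr_{\ell'}(\norm_W(P))$.
\end{lemma}

\begin{proof}
An $\aut(W)_P$-equivariant bijection exists for every finite group, by \cite{CS26} and \cite{Ro23}. So it suffices to prove the first statement, and we may consider one direct factor. The field of the reflection character is a splitting field for $W$ \cite{Be97}. This deals with $\Irr(W)$, and with the case $P=1$.

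Let $J=C_\ell\rtimes C_{\ell-1}$ be the affine group of $\F_\ell$. It is split over $\Q_\ell$, and this property is preserved by direct products and by wreath products with symmetric groups.

In case (c) with $P\neq1$, we have $\norm_W(P)\cong J\times U$. Here $U$ is $C_2$, $C_2\times\sym_3$, $C_2$, or $C_2\times C_2$ for $(\type{E}_6,5)$, $(\type{E}_7,5)$, $(\type{E}_7,7)$, or $(\type{E}_8,7)$, respectively. The claim follows.

In case (b), we include $\sym_n$ as the case $d=1$. Write $n=\sum_i a_i\ell^i$ in base $\ell$. The characters in question are trivial on $P'$, and
\[\norm_W(P)/P'\cong A\rtimes Y,\qquad Y=\prod_i J^i\wr\sym_{a_i}.\]
For $G(d,1,n)$, we have $A=\prod_iC_d^{a_i}$. For $G(d,2,n)$, the group $A$ is the kernel in $\prod_iC_d^{a_i}$ of the product of the quadratic characters of the factors. Each $\varphi\in\Irr(A)$ has values in $\Q_\ell$ and extends trivially to $A\rtimes Y_\varphi$. Further, $Y_\varphi$ is isomorphic to $Y_1$ or to $Y_1\wr\sym_2$, where $Y_1$ is a direct product of groups $J^i\wr\sym_a$. Hence $Y_\varphi$ is split over $\Q_\ell$, and Clifford theory completes the proof.
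\end{proof}

\begin{lemma}\label{lem:tree}
Let $c$ be a block of a finite group $Y$ with cyclic defect group $Q\neq1$, and let $c'$ be its Brauer correspondent. Suppose that $a\in\aut(Y)\times\galh$ stabilizes $c$ and $Q$, and fixes two distinct vertices of the Brauer tree of $c$. Then $a$ fixes every irreducible Brauer character of $c'$.
\end{lemma}

\begin{proof}
An element of $\galh$ induces an automorphism of $k=\overline{\F}_\ell$. Hence $a$ induces a ring automorphism of $kY$, whose action on modules is compatible with that of $a$ on ordinary and Brauer characters. The cyclic ordering of the edges at a vertex of the tree is determined by the submodule structure of the projective indecomposable modules. So $a$ acts as an automorphism of the planar tree.

Since $a$ fixes two vertices, it fixes the path between them, and hence an edge and both its ends. As it preserves the cyclic orderings, it then fixes the whole tree. The indecomposable $kYc$-modules are classified by combinatorial data on the planar tree \cite{Ja69}, so they are all fixed by $a$. This applies in particular to the Green correspondents of the simple modules of $c'$, which have vertex $Q$. The Green correspondence commutes with $a$, so the statement follows.
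\end{proof}

We will also need to pass extensions through the Dade--Glauberman--Nagao correspondence. Suppose that an $\ell$-group $Q$ normalizes $K$ and fixes a character $\theta\in\Irr(K)$ of defect zero, and that $Q$ is a defect group of the block of $KQ$ over $\theta$. Then $\norm_{KQ}(Q)=\cen_K(Q)\times Q$. The Brauer correspondent of this block lies over a unique $\theta_1\in\Irr(\cen_K(Q))$. This character has defect zero, and is called the correspondent of $\theta$.

\begin{lemma}\label{lem:DGN}
In this situation, let $K\lhd U$ with $Q\leq U$, and let $\hat\theta\in\Irr(U)$ extend $\theta$. Suppose that $\cA\leq\aut(U)\times\galh$ stabilizes $K$, $Q$ and $\hat\theta$. Then $\theta_1$ has an $\cA$-invariant extension to $\norm_U(Q)$.
\end{lemma}

\begin{proof}
We may replace $U$ by $K\norm_U(Q)$. Let $A$ be the semidirect product of $U$ with the image of $\cA$ in $\aut(U)$, and let $\xi$ be the restriction of $\hat\theta$ to $KQ\lhd A$.

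We use the Galois-equivariant form of the correspondence stated in \cite[Theorem 2.1]{Ch26}; compare \cite{Tu13}. It provides an extension $\xi_1$ of $\theta_1$ to $\norm_{KQ}(Q)$ with the same stabilizer as $\xi$ in $\norm_A(Q)\times\galh$. It also provides projective representations $\mathcal{P}$ of $A_\xi$ and $\mathcal{P}_1$ of $\norm_A(Q)_\xi$, associated with $\xi$ and $\xi_1$, with the following properties. Their factor sets agree, and for every $a$ in the common stabilizer there is a single function $f_a$ on $A_\xi/KQ$ with $\mathcal{P}^a\sim f_a\mathcal{P}$ and $\mathcal{P}_1^a\sim f_a\mathcal{P}_1$.

The character $\hat\theta$ is afforded by $\epsilon\mathcal{P}|_U$ for a unique scalar function $\epsilon$ on $U/KQ$. Then $\epsilon\mathcal{P}_1|_{\norm_U(Q)}$ is a representation whose character extends $\xi_1$. Each of the two extensions is invariant under $a\in\cA$ exactly when $\epsilon^af_a=\epsilon$ on $U/KQ$, which proves the lemma.
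\end{proof}

\section{Generalized Harish-Chandra Theory and Blocks}\label{sec:HC}

\subsection{Unipotent series}
Let $(\bC,F)$ be a connected reductive group satisfying $(\ast)$, and let $(\bL,\lambda)$ be a unipotent $e$-cuspidal pair of $\bC$. We write $\cE(C,(\bL,\lambda))$ for its $e$-Harish-Chandra series and $W_\bC(\bL,\lambda)=\norm_C(\bL,\lambda)/L$ for its relative Weyl group. The latter is a complex reflection group on the vector space attached to the Sylow $e$-torus of $\zen^\circ(\bL)$. The lists in \cite[Section 3 and Table 1]{BMM93} show that it is admissible.

The next statement is close to the results on unipotent characters in \cite{RSST}. We give the argument in the form that we need.

\begin{proposition}\label{prop:unip}
Let $\cS$ be a group of pairs $(\beta,\sigma)$ stabilizing $(\bL,\lambda)$, where $\beta$ is a standard automorphism of $C$ and $\sigma\in\galh$. Then there is an $\cS$-equivariant bijection
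\[\Irr(W_\bC(\bL,\lambda))\to\cE(C,(\bL,\lambda)),\qquad\eta\mapsto\nu_\eta,\]
with $d(\nu_\eta)=d(\lambda)+d(\eta)$.
\end{proposition}

\begin{proof}
The statement depends only on the adjoint group of $\bC$, which is a direct product of $F$-simple groups permuted by $\cS$. It suffices to treat one factor in each orbit, together with its stabilizer, since we can then transport the bijections and take their product. After replacing $q$ by a power, and $e$ accordingly, we may therefore assume that $\bC$ is simple.

A bijection with the stated effect on defects is given by \cite[Theorems 3.2 and 5.24]{BMM93}; see also \cite[Section 6]{Ma07} and \cite{Ro24}. By \cite[Theorem 3.4]{CS13}, it can be chosen to commute with the standard automorphisms stabilizing $(\bL,\lambda)$. In view of Lemma \ref{lem:weyl}, it remains to show that if $(\beta,\sigma)\in\cS$, then $\sigma$ fixes $\lambda$ and every member of the series.

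For classical types and for ${}^3\type{D}_4$, all unipotent characters are rational-valued. In the other types, if $\lambda$ is irrational, then its irrationality comes from the unique component of $\bL$ of exceptional type. Standard automorphisms fix the unipotent characters of that component, so $\sigma$ fixes $\lambda$.

By \cite{Ge03}, an irrational unipotent character $\nu$ has one of the fields in the first row below, where $\zeta_j$ is a primitive $j$th root of unity. Suppose that $\nu$ lies in the series and $\Q(\nu)\neq\Q(\lambda)$. Then the distribution into series in \cite[Tables 1 and 2]{BMM93} shows that $e$ satisfies the condition in the second row.
\[
\begin{array}{c|ccccc}
\Q(\nu)&\Q(\zeta_3)&\Q(\zeta_4)&\Q(\zeta_5)&\Q(\sqrt q)&\Q(\sqrt{-q})\\ \hline
\text{condition}&3\mid e&4\mid e&5\mid e&e\text{ odd}&e\equiv2\pmod4
\end{array}
\]
In the first three cases, $\Q(\nu)\subseteq\Q_\ell$ because $e\mid\ell-1$. In the last two, $q$, respectively $-q$, has odd order modulo $\ell$, and so is a square in $\Q_\ell$. Hence $\sigma$ fixes $\nu$ in all cases.
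\end{proof}

\subsection{Blocks}\label{sec:blocks}
For the rest of this section and in Section \ref{sec:extensions}, we assume that $(\ast)$ holds, that $\zen(\bG)$ is connected, and that $[\bG,\bG]$ is simply connected. These assumptions pass to the dual group $\bG^*$ and to $F$-stable Levi subgroups. They imply that centralizers of semisimple elements are connected, and that centralizers of $\ell$-subgroups of tori are Levi subgroups.

For $x\in G^*$ semisimple and $\nu$ a unipotent character of $\cen_{G^*}(x)$, let $\chi^{\bG}_{x,\nu}\in\cE(G,x)$ be its Jordan correspondent \cite[Theorem 7.1]{DM90}. We have $d(\chi^{\bG}_{x,\nu})=d(\nu)$. A point of normalization arises in the series of $\type{E}_8$ with centralizer of type $\type{E}_7\type{A}_1$ or $\type{E}_6\type{A}_2$. There, compatibility with Lusztig induction might hold only after interchanging the labels of some pairs of algebraically conjugate characters (see \cite[Section 4.7]{GM20}). We make the interchanges required for $e$-split Levi subgroups, in the same way in isomorphic factors. Such an interchange commutes with all automorphisms and Galois automorphisms, so it does not affect the equivariance properties used below.

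Fix a semisimple $\ell'$-element $s\in G^*$ and a unipotent $e$-cuspidal pair $(\bL,\lambda)$ of $\bC:=\cen_{\bG^*}(s)$. Put
\[Z^*:=\zen(\bL)^F_\ell,\qquad\bM^*:=\cen_{\bG^*}(Z^*),\qquad W:=W_\bC(\bL,\lambda).\]
Let $\bM\leq\bG$ be a Levi subgroup dual to $\bM^*$, and put $Z:=\zen(\bM)^F_\ell$. For $t\in C_\ell$, write $\bC_t:=\cen_\bC(t)=\cen_{\bG^*}(st)$.

The following collects results of Cabanes and Enguehard. See \cite[Proposition 2.2 and Theorem 4.4]{CE94}, \cite[Sections 3 and 4, in particular Lemma 4.16]{CE99}, and \cite{En13}.

\begin{theorem}\label{thm:blocks}
Keep the notation above.
\begin{enumerate}
\item Every $e$-split Levi subgroup $\bK$ of $\bC$ satisfies $\bK=\cen_\bC(\zen(\bK)^F_\ell)$. We have $\ell^{d(\lambda)}=|Z^*|$. The group $\cen^\circ_\bC([\bL,\bL])^F$ has a Sylow $\ell$-subgroup of order $|Z^*||W|_\ell$ in which $Z^*$ is the unique maximal abelian normal subgroup.
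\item There is an $\ell$-block $B$ of $G$ consisting of the characters $\chi^{\bG}_{st,\nu}$ with $t\in C_\ell$ and $\nu\in\cE(C_t,(\bL_t,\lambda_t))$. Here $(\bL_t,\lambda_t)$ runs over the unipotent $e$-cuspidal pairs of $\bC_t$ such that $[\bL_t,\bL_t]=[\bL,\bL]$ and such that $\lambda_t$ and $\lambda$ agree on $[\bL,\bL]^F$. Every $\ell$-block of $G$ arises in this way.
\item We have $\bM=\cen_\bG(Z)$. The character $\mu:=\chi^{\bM}_{s,\lambda}$ is trivial on $Z$, its block $b_\mu$ has defect group $Z$, and $(Z,b_\mu)$ is a $B$-Brauer pair. It is contained in a maximal $B$-Brauer pair $(D,b_D)$ such that $Z$ is the unique maximal abelian normal subgroup of $D$. Further, $D\cap M=Z$ and $DM/M$ is a Sylow $\ell$-subgroup of $\norm_G(Z)_\mu/M$.
\end{enumerate}
\end{theorem}

Note that $\cen_{\bM^*}(s)=\bL$ by (1), so that $\mu$ is defined. Note also that $Z^*=\zen(\bM^*)^F_\ell$, and hence $|Z^*|=|Z|$. Each $t\in Z^*$ gives a linear character $\hat t$ of $M$. The characters $\mu\hat t$ lie in distinct Lusztig series, so they are the $|Z|$ irreducible characters of $b_\mu$. It follows that $t\mapsto\hat t|_Z$ is an isomorphism $Z^*\to\Irr(Z)$.

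\subsection{The action of automorphisms}\label{sec:action}
Set
\[N:=\norm_G(Z)_\mu\qquad\text{and}\qquad\cA:=(\Gamma_Z\times\galh)_\mu.\]
Then $\cA$ acts on $N$, and it contains the inner automorphisms induced by $N$.

Let $a=(\gamma,\sigma)\in\Gamma_Z\times\galh$. Duality provides a standard automorphism $\beta$ of $G^*$ that stabilizes $\bM^*$, and an integer $k$ prime to $|G|$ that describes $\sigma$. With suitable conventions for the actions, they satisfy
\begin{equation}\label{eq:jordan}
(\chi^{\mathbf{H}}_{x,\nu})^a=\chi^{\mathbf{H}}_{\beta(x)^k,\,\nu^{(\beta,\sigma)}}
\end{equation}
for $\mathbf{H}=\bM$ and $\mathbf{H}=\bG$, by \cite[Theorem 3.1]{CS13} and \cite[Theorem 5.1]{SV20}. Moreover, $a$ sends $\hat t$ to the character attached to $\beta(t)^k$. The identification of $\norm_G(\bM)/M$ with $\norm_{G^*}(\bM^*)/M^*$ intertwines $\gamma$ and $\beta$, and $\beta$ is determined up to conjugation by $M^*$.

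If $a\in\cA$, then \eqref{eq:jordan} for $\bM$ allows us to choose $\beta$ with $\beta(s)^k=s$. Then $\beta$ stabilizes $\bC$ and $\bL$, and $(\beta,\sigma)$ fixes $\lambda$. Applying the same reasoning to inner automorphisms identifies $N/M$ with $W$; compare \cite[Corollary 3.3]{CS13}. From now on, we make this identification.

For $t\in Z^*$, we have $W_t=W_{\bC_t}(\bL,\lambda)$, so $W_t$ is an admissible reflection group. Define
\[\cE_t:=\{\chi^{\bG}_{st,\nu}\mid\nu\in\cE(C_t,(\bL,\lambda))\}\subseteq\Irr(B).\]

\begin{proposition}\label{prop:global}
Let $t,t'\in Z^*$.
\begin{enumerate}
\item The sets $\cE_t$ and $\cE_{t'}$ are equal if $t$ and $t'$ are $W$-conjugate, and are disjoint otherwise. For $a\in\cA$, we have $(\cE_t)^a=\cE_{t^a}$.
\item There is an $\cA_t$-equivariant bijection $\Irr(W_t)\to\cE_t$, $\eta\mapsto\chi_{t,\eta}$. The character $\chi_{t,\eta}$ has height zero if and only if $\ell$ divides neither $[W:W_t]$ nor $\eta(1)$.
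\item Every member of $\Irr_0(B)$ lies in $\cE_t$ for some $t\in Z^*$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Suppose that $\cE_t$ and $\cE_{t'}$ meet. Then some $c\in C$ conjugates $t$ to $t'$, and $(\bL,\lambda)^c$ defines the same series of $C_{t'}$ as $(\bL,\lambda)$. So the two pairs are $C_{t'}$-conjugate, and we may take $c\in\norm_C(\bL,\lambda)$. The remaining statements follow from \eqref{eq:jordan}.

(2) For $a\in\cA_t$, the automorphism $\beta$ chosen above stabilizes $\bC_t$. So Proposition \ref{prop:unip}, applied to $\bC_t$, and \eqref{eq:jordan} give the bijection. We have $\ell^{d(\chi_{t,\eta})}=|Z||W_t|_\ell/\eta(1)_\ell$, whereas $|D|=|Z||W|_\ell$.

(3) Let $\chi^{\bG}_{st,\nu}\in\Irr_0(B)$, with $t\in C_\ell$ and $(\bL_t,\lambda_t)$ as in Theorem \ref{thm:blocks}(2). Apply Theorem \ref{thm:blocks}(1) to $\bC_t$, and let $D_t$ be the resulting Sylow $\ell$-subgroup of $\cen^\circ_{\bC_t}([\bL,\bL])^F$. By Proposition \ref{prop:unip}, we have $|D_t|\geq\ell^{d(\nu)}=|Z^*||W|_\ell$. Hence $D_t$ is a Sylow $\ell$-subgroup of $\cen^\circ_{\bC}([\bL,\bL])^F$.

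After conjugating by an element of the latter group, we may assume that the unique maximal abelian normal subgroup $\zen(\bL_t)^F_\ell$ of $D_t$ is $Z^*$. Then $t\in Z^*$ and $\bL_t=\cen_{\bC_t}(Z^*)=\bL$. A unipotent character of $L$ is determined by its restriction to $[\bL,\bL]^F$, so $\lambda_t=\lambda$.
\end{proof}

\section{Extensions and Galois Automorphisms}\label{sec:extensions}

We keep the notation of Sections \ref{sec:blocks} and \ref{sec:action}. For $R\in\cR(W)$, let $N_R\leq N$ be the preimage of $R$. Since $R$ is cyclic, $\mu$ extends to $N_R$. The group $\cA$ permutes $\cR(W)$.

\begin{proposition}\label{prop:rankone}
Let $R\in\cR(W)$. Then every extension of $\mu$ to $N_R$ is $\cA_R$-invariant.
\end{proposition}

\begin{proof}
We will realize $N_R$ in a block that has cyclic defect modulo the center. Let $\bS$ be the Sylow $e$-torus of $\zen^\circ(\bL)$. The hyperplane fixed by $R$ corresponds to an $e$-subtorus of $\bS$ of corank one. Its centralizer $\bK$ in $\bC$ is an $e$-split Levi subgroup containing $\bL$, and $W_\bK(\bL,\lambda)=R$. Put
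\[Z_R^*:=\zen(\bK)^F_\ell\leq Z^*\qquad\text{and}\qquad\bG_R^*:=\cen_{\bG^*}(Z_R^*).\]
Let $\bG_R\geq\bM$ be the Levi subgroup of $\bG$ dual to $\bG_R^*\geq\bM^*$. It is determined by $R$, so it is $\cA_R$-stable.

By Theorem \ref{thm:blocks}(1), we have $\cen_{\bG_R^*}(s)=\bK$. Hence $s$ and $(\bL,\lambda)$ define a block $B_R$ of $G_R$. The objects $\bM$, $Z$ and $\mu$ attached to $B_R$ are the same as for $B$, and $\norm_{G_R}(Z)_\mu=N_R$. Since $\ell\nmid|R|$, the block $B_R$ has defect group $Z$. It is $\cA_R$-stable, because it is induced from $b_\mu$.

\medskip

(1) We claim that $Z^*/Z_R^*$ is cyclic. This group embeds in $\bT^F$, where $\bT:=\zen(\bL)/\zen(\bK)$ is a torus in the adjoint group of $\bK$. The polynomial $\Phi_e$ divides the order polynomial of $\bT$ exactly once. So $\bT$ lies in a single $F$-simple factor. After replacing $q$ by a power and $e$ accordingly, we may assume that this factor is simple.

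Now $F$ acts on the character group of a maximal torus containing $\bT$ as $q\phi$, where $\phi$ is a graph automorphism of order $\delta$ times an element of the Weyl group. The element $\phi^{\mathrm{lcm}(e,\delta)}$ lies in the Weyl group and centralizes the Sylow $e$-torus of $\bT$. It therefore lies in the Weyl group of $\bL/\zen(\bK)$, and so centralizes $\bT$. By $(\ast)$, it follows that $\phi$ acts on $\bT$ with order prime to $\ell$. In particular, the order polynomial of $\bT$ has no factor $\Phi_{e\ell^i}$ with $i>0$. So $F$ has the eigenvalue $1$ exactly once on the character group of $\bT$ modulo $\ell$. Thus $\bT^F_\ell$ is cyclic, as claimed.

\medskip

(2) The $\ell'$-group $R$ centralizes $Z_R^*$. It acts faithfully on $Z^*$, since $\bL=\cen_\bC(Z^*)$. Hence it acts faithfully on the cyclic group $Z^*/Z_R^*$, and so without nontrivial fixed points. As $Z^*\cong\Irr(Z)$, we obtain
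\[Z=\cen_Z(R)\times[Z,R],\]
where $[Z,R]$ is a nontrivial cyclic group and $|\cen_Z(R)|=|Z_R^*|$. Let $Z_R:=\zen(\bG_R)^F_\ell\leq\cen_Z(R)$. By duality, $|Z_R|=|\zen(\bG_R^*)^F|_\ell=|Z_R^*|$, so $Z_R=\cen_Z(R)$. Therefore $B_R$ dominates a block $c$ of $G_R/Z_R$ with nontrivial cyclic defect group $Z/Z_R$.

\medskip

(3) Let $a\in\cA_R$. Both $a$ and $R$ act on the cyclic group $[Z,R]$, and $R$ acts faithfully. Hence $a$ centralizes $R$. Since $|R|$ divides $\ell-1$, it follows that $a$ acts trivially on $\Irr(R)$.

Now apply Proposition \ref{prop:global}(2) to $\bG_R$ with $t=1$. It shows that $a$ fixes each of the $|R|\geq2$ characters in $\Irr(B_R)\cap\cE(G_R,s)$. These characters are trivial on $Z_R$. Their restrictions to $\ell$-regular elements are linearly independent \cite{GH91}, so they label distinct vertices of the Brauer tree of $c$. By Lemma \ref{lem:tree}, $a$ fixes every irreducible Brauer character of the Brauer correspondent of $c$ in $\norm_{G_R}(Z)/Z_R$.

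Finally, $\mu$ has defect zero as a character of $M/Z$, and $\ell\nmid[N_R:M]$. So the extensions of $\mu$ to $N_R$ have distinct and irreducible reductions modulo $\ell$. By the Clifford correspondence, these reductions induce bijectively to the Brauer characters just considered. Since $a$ fixes $\mu$, it fixes each extension.
\end{proof}

\begin{theorem}\label{thm:extension}
The character $\mu$ has an $\cA$-invariant extension $\hat\mu$ to $N$. For each $t\in Z^*$, the linear character $\hat t$ has an $\cA_t$-invariant extension $\wt t$ to $N_t$.
\end{theorem}

\begin{proof}
For one $R$ in each $\cA$-orbit on $\cR(W)$, choose an extension $\mu_R$ of $\mu$ to $N_R$. By Proposition \ref{prop:rankone}, the rule $\mu_{R^a}:=(\mu_R)^a$ for $a\in\cA$ is well defined. Since $\cA$ contains the inner automorphisms induced by $N$, Lemma \ref{lem:glue} applies to the resulting family. The extension $\hat\mu$ that it provides is $\cA$-invariant by uniqueness.

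For the second statement, recall that $N_t/M=W_t$ is an admissible reflection group. Each $R\in\cR(W_t)$ has order prime to $\ell$, and $\hat t$ has $\ell$-power order. So $\hat t$ has a unique extension of $\ell$-power order to the preimage of $R$. These extensions form an $\cA_t$-stable family, and we apply Lemma \ref{lem:glue} in the same way.
\end{proof}

\section{The Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:unip}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We first assume that $[\bG,\bG]$ is simply connected. Keep the notation of Section \ref{sec:HC}, with $D$ as in Theorem \ref{thm:blocks}(3). Write
\[P:=DM/M,\qquad M_1:=\norm_M(D),\qquad N_1:=\norm_N(D).\]
Then $P$ is a Sylow $\ell$-subgroup of $W$.

\medskip

(1) We begin by describing $\Irr_0(b)$. Since $Z$ is characteristic in $D$, we have $\norm_G(D)\leq\norm_G(Z)$ and $\cen_G(D)\leq M_1\lhd\norm_G(D)$. The unique block of $MD$ covering $b_\mu$ has defect group $D$. So the Frattini argument gives $N_1/M_1\cong\norm_W(P)$.

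Regard $\mu$ as a character of defect zero of $M/Z$. Let $\mu_1$ be its Dade--Glauberman--Nagao correspondent with respect to $D/Z$, which is a character of $\cen_{M/Z}(D/Z)=M_1/Z$. The correspondence is a canonical bijection, so $\mu$ and $\mu_1$ have the same stabilizer in $\Gamma_D\times\galh$. In particular, $\norm_G(D)_{\mu_1}=N_1$.

Let $b_1$ be the block of $M_1$ containing $\mu_1$. It has central defect group $Z$, so its irreducible characters are the $\mu_1\hat t|_{M_1}$ with $t\in Z^*$. The block of $M_1D$ covering $b_1$ induces to the block of $MD$ covering $b_\mu$, and hence to $B$. As $\cen_G(D)\leq M_1$, there is a unique block of $\norm_G(D)$ covering $b_1$, and by transitivity of block induction it is $b$.

By Theorem \ref{thm:extension} and Lemma \ref{lem:DGN}, applied to $M/Z\lhd N/Z$, the character $\mu_1$ has an $\cA_D$-invariant extension $\hat\mu_1$ to $N_1$. The inertia group of $\mu_1\hat t|_{M_1}$ in $\norm_G(D)$ is $(N_1)_t$. By the theorems of Clifford and Gallagher, $\Irr(b)$ therefore consists of the distinct characters
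\[\psi_{t,\eta}:=\Ind_{(N_1)_t}^{\norm_G(D)}\bigl(\hat\mu_1\,\wt t\,\eta\bigr).\]
Here $t$ runs over representatives for the $\norm_W(P)$-orbits on $Z^*$, the character $\eta$ runs over $\Irr(\norm_W(P)_t)$, and restrictions to $(N_1)_t$ are understood. We have
\[\ell^{d(\psi_{t,\eta})}=|Z|\,|\norm_W(P)_t|_\ell/\eta(1)_\ell.\]
So $\psi_{t,\eta}$ has height zero if and only if $P\leq W_t$ and $\eta\in\Irr_{\ell'}(\norm_{W_t}(P))$.

\medskip

(2) Next, we construct $\Omega$. By Sylow's theorem, every $W$-orbit on $Z^*$ of length prime to $\ell$ meets $\cen_{Z^*}(P)$ in exactly one $\norm_W(P)$-orbit. By Proposition \ref{prop:global} and part (1), the sets $\Irr_0(B)$ and $\Irr_0(b)$ are thus both partitioned into subsets indexed by the $\norm_W(P)$-orbits on $\cen_{Z^*}(P)$. Both partitions are compatible with the action of $\cA_D$.

Fix $t\in\cen_{Z^*}(P)$. The stabilizer in $\cA_D$ of its $\norm_W(P)$-orbit is generated by $\cA_{D,t}$ and the inner automorphisms induced by $N_1$. The latter act trivially on $\Irr(B)$ and on $\Irr(b)$. The two subsets indexed by the orbit of $t$ are
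\[\{\chi_{t,\eta}\mid\eta\in\Irr_{\ell'}(W_t)\}\qquad\text{and}\qquad\{\psi_{t,\eta}\mid\eta\in\Irr_{\ell'}(\norm_{W_t}(P))\}.\]
The first parametrization is $\cA_{D,t}$-equivariant by Proposition \ref{prop:global}(2). So is the second, because $\hat\mu_1$ and $\wt t$ are $\cA_{D,t}$-invariant. Hence Lemma \ref{lem:weyl}, applied to $W_t$, gives an $\cA_{D,t}$-equivariant bijection between the two subsets. We choose such a bijection for one $t$ in each $\cA_D$-orbit on $\cen_{Z^*}(P)$ and transport it by $\cA_D$. This defines an $\cA_D$-equivariant bijection $\Omega\colon\Irr_0(B)\to\Irr_0(b)$.

\medskip

(3) We check the remaining properties. An element of $(\Gamma\times\galh)_{B,D}$ stabilizes $Z$, $M_1$ and $b$. After multiplying it by an inner automorphism induced by $\norm_G(D)$, we may assume that it stabilizes $b_1$. It then fixes $\mu_1$, which is the only character of $b_1$ that is trivial on $Z$. So it lies in $\cA_D$. Hence $\Omega$ is $(\Gamma\times\galh)_{B,D}$-equivariant, and in particular $\galh_B$-equivariant.

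The character $\chi_{t,\eta}$ lies in $\cE(G,st)$, so it lies over the same character of $\zen(G)$ as $\mu\hat t\in\cE(M,st)$. The characters $\mu$ and $\mu_1$ are trivial on $\zen(G)_\ell\leq Z$. They also lie over the same character of $\zen(G)_{\ell'}$, since $B$ and $b$ do. As $\psi_{t,\eta}$ lies over $\mu_1\hat t|_{M_1}$, we conclude that $\Omega$ preserves central characters.

\medskip

(4) Finally, we drop the assumption on $[\bG,\bG]$. By \cite[Proposition 1.7.13]{GM20}, $\bG$ is the quotient by a central torus of a group $\bG^\bullet$ with connected center and simply connected derived subgroup, compatibly with $F$. Thus $G=G^\bullet/K$ with $K\leq\zen(G^\bullet)$.

Let $B^\bullet$ be the block of $G^\bullet$ dominating $B$. It has a defect group $D^\bullet$ with $D^\bullet K/K=D$ and $\norm_{G^\bullet}(D^\bullet)/K=\norm_G(D)$, and its Brauer correspondent $b^\bullet$ dominates $b$. Further, $\galh_B=\galh_{B^\bullet}$. Inflation identifies $\Irr_0(B)$ and $\Irr_0(b)$ with the members of $\Irr_0(B^\bullet)$ and $\Irr_0(b^\bullet)$ that are trivial on $K$. The bijection for $B^\bullet$ preserves central characters, so it restricts to the required bijection for $B$.
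\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:unip}]
Let $B$ be a unipotent block of $G$, with defect group $D$ and Brauer correspondent $b$. Let $\bG\hookrightarrow\wt\bG$ be a regular embedding, and write $\wt Z:=\zen(\wt G)_\ell$. Since $\ell\nmid|\zen(G)|$, the subgroup $G\wt Z=G\times\wt Z$ has $\ell'$-index in $\wt G$. Set $X:=\Irr(\wt G/G\wt Z)$.

Unipotent characters extend to $\wt G$. Hence $B$ is $\wt G$-stable and is covered by a unipotent block $\wt B$, and the blocks covering $B$ are the $x\wt B$ with $x\in X$. These blocks lie in the Lusztig series of distinct central $\ell'$-elements, so they are distinct and only $\wt B$ is unipotent. In particular, $\galh_{\wt B}=\galh_B$.

The block $\wt B$ has defect group $D\times\wt Z$, whose normalizer is $\norm_{\wt G}(D)$, and $\wt G=G\norm_{\wt G}(D)$. Its Brauer correspondent $\wt b$ covers $b$ by the Harris--Kn\"orr theorem. Tensoring with $X$ commutes with the Brauer correspondence, so the blocks $x\wt b$ are also distinct.

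It follows that each character in $\wt B$ or $\wt b$ has trivial stabilizer in $X$, and is the only member of its $X$-orbit in its block. By Clifford theory, restriction is a height-preserving bijection from the characters of $\wt B$ that are trivial on $\wt Z$ onto $\Irr(B)$. The same holds for $\wt b$ and $b$. These bijections commute with $\galh_B$, so Theorem \ref{thm:main} for $\wt B$ gives the statement for $B$.

The $\ell'$-group $\zen(G)$ lies in the kernel of all characters of $B$ and $b$, so the statement for $G/\zen(G)$ follows as well.
\end{proof}

\end{document}
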